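\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The worst initial data]{Bellman PDE of the second type and the worst initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Volberg proved that heat flows preserve an inequality $B(u_1,\dots,u_n)\ge0$ when $B$ satisfies their Bellman PDE of the second type and the flow satisfies a condition at infinity. We give a short proof in which one minimizes over the initial data instead of over the points of space. It uses the Arzel\`a--Ascoli theorem, the semigroup law and Taylor's formula. The heat equation and the hill property do not enter, and for uniformly continuous data the condition at infinity turns out to be unnecessary. The same proof covers all ranks and both types of Bellman PDE.
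\end{abstract}

\maketitle

\section{Introduction: which minimum principle we prove here}

This note is about the main theorem of Ivanisvili and Volberg \cite[Theorem 2]{IV} and its general rank form \cite[Theorem 4]{IV}. That theorem grew out of the proofs of Ehrhard's inequality by Borell \cite{Bo} and by Barthe and Huet \cite{BH}.

Let $\Omega\subset\R^n$ be a compact box, that is, a product of nondegenerate compact intervals. The function $B$ is continuous on $\Omega$ and of class $C^2$ inside, and its partial derivatives are written $B_j$, $B_{ij}$. We fix a symmetric $k\times k$ matrix $C\ge0$ and $k\times k_j$ matrices $A_j$ with $A_j^*CA_j>0$, $j=1,\dots,n$. The range of $A_j$ is denoted by $E_j\subset\R^k$. In the rank-1 case each $A_j$ is a single column $a_j$.

\subsection{Special data and their flow}
A Borel map $u=(u_1,\dots,u_n):\R^k\to\Omega$ is called \emph{special} if its components have the form $u_j(x)=f_j(A_j^*x)$. Let $X$ be a centered Gaussian vector in $\R^k$ with covariance $2C$, and put
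\[
P_tu(x)=\E\,u(x+\sqrt t\,X),\qquad V(x,t)=B(P_tu(x)).
\]
Then $P_sP_t=P_{s+t}$, and $P_t$ sends special maps to special maps. For $t>0$ it convolves each $f_j$ with a nondegenerate Gaussian density. Hence $P_tu(x)$ is smooth in $(x,t)$ for $t>0$, it is Lipschitz in $x$ for each such $t$, and $\nabla P_tu_j(x)\in E_j$.

\subsection{The two types of Bellman PDE}
For $y$ inside $\Omega$ and $\xi\in E_1\times\dots\times E_n$ set
\[
Q(y,\xi)=\sum_{i,j=1}^nB_{ij}(y)\langle C\xi_i,\xi_j\rangle .
\]
Only the inequality in each Bellman system of \cite{IV} is relevant. The first type asks that $Q(y,\xi)\le0$ for all $y,\xi$. The second type asks less:
\begin{equation}\label{II}
\sum_{j=1}^nB_j(y)\,\xi_j=0\quad\Longrightarrow\quad Q(y,\xi)\le0 .
\end{equation}
Substituting $\xi_j=A_jw_j$, one recognizes here the condition of \cite{IV} that the block matrix $A^*CA\bullet\Hess B=\{B_{ij}A_i^*CA_j\}$ be nonpositive on the kernel of $(B_1A_1,\dots,B_nA_n)$.

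The minimum principle of \cite{IV} says that under \eqref{II} the inequality $V(\cdot,0)\ge0$ implies $V\ge0$, provided that
\begin{equation}\label{inf}
\liminf_{|x|\to\infty}\ \inf_{0\le t\le T}V(x,t)\ge0\qquad\text{for all }T>0 .
\end{equation}
Condition \eqref{inf} is a piece of the conclusion, and in each application it has to be established by a separate argument. Its only role is to make a minimum attained. We will see that a minimum is attained automatically once the data are allowed to vary too.

The proof is in Section \ref{main}. Sections \ref{first} and \ref{appl} draw the usual consequences, and Section \ref{review} compares the argument with earlier ones.

\section{Bellman PDE of the second type: choosing the worst initial data}\label{main}

\begin{theorem}\label{thm}
Let $B$ satisfy \eqref{II}, and let $u$ be special and uniformly continuous. Then
\begin{equation}\label{goal}
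B(P_Tu(x))\ge\inf_{\R^k}B(u)\qquad\text{for all }x\in\R^k,\ T\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
After a shift we may take $x=0$. We may also assume that $u$ is Lipschitz, say with constant $M$, and takes values in a compact box $\Omega'$ lying in the interior of $\Omega$. Indeed, both sides of \eqref{goal} respect uniform limits, and $u$ is the uniform limit of $(1-\delta)P_\delta u+\delta c$ as $\delta\to0$, where $c$ is the center of $\Omega$.

Put $\mu=\inf B(u)$. Let $\K$ be the set of all special $M$-Lipschitz maps $v:\R^k\to\Omega'$ with $B(v)\ge\mu$ everywhere. This set is invariant under shifts, and by the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence. So, given $\eps>0$, we can choose a pair $(v,t)\in\K\times[0,T]$ minimizing the continuous functional
\[
B(P_tv(0))+\eps t .
\]
It suffices to show that $t=0$. Then $B(P_Tu(0))+\eps T\ge B(v(0))\ge\mu$, and we let $\eps\to0$.

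Suppose that $t>0$, and put $y=P_tv(0)$ and $\xi_j=\nabla P_tv_j(0)\in E_j$. Comparing $(v,t)$ with the competitor $(v(x+\cdot),\,t-h)$ gives
\begin{equation}\label{key}
B(P_{t-h}v(x))\ge B(y)+\eps h\qquad\text{for all }x\in\R^k,\ 0\le h\le t .
\end{equation}
We use this inequality twice. For $h=0$ it says that $B(P_tv)$ has a minimum at the origin. Thus $\sum B_j(y)\xi_j=0$, and $Q(y,\xi)\le0$ by \eqref{II}.

Next take $x=\sqrt h\,X$ and write $P_{t-h}v(\sqrt h\,X)=y+Z_h$. The semigroup law gives $\E Z_h=0$. As $h\to0$, the vector $Z_h/\sqrt h$ tends pointwise to $(\langle\xi_j,X\rangle)_{j=1}^n$. Its length is at most $M(|X|+\E|X|)$, because $\sqrt t-\sqrt{t-h}\le\sqrt h$. Expand $B$ at $y$ to second order and take expectations. The linear term vanishes, so \eqref{key} and dominated convergence yield
\[
\eps\le\lim_{h\to0}\frac{\E B(y+Z_h)-B(y)}{h}
=\frac12\,\E\sum_{i,j}B_{ij}(y)\langle\xi_i,X\rangle\langle\xi_j,X\rangle=Q(y,\xi)\le0 .
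\]
This contradiction shows that $t=0$.
\end{proof}

The minimum principle of \cite[Theorems 2(ii) and 4]{IV} is contained in the following statement.

\begin{cor}\label{cor}
Let $B$ satisfy \eqref{II}, and let $u$ be a continuous special map with $B(u)\ge0$. If $u$ is uniformly continuous, or if \eqref{inf} holds, then $V\ge0$ everywhere. In the rank-1 case the value at $x=0$, $t=1/2$ gives
\[
B\Big(\int_\R f_1(\sigma_1z)\,d\gamma_1(z),\dots,\int_\R f_n(\sigma_nz)\,d\gamma_1(z)\Big)\ge0,
\qquad\sigma_j=\sqrt{\langle Ca_j,a_j\rangle},
\]
where $\gamma_d$ denotes the standard Gaussian measure on $\R^d$.
\end{cor}

\begin{proof}
The first case is Theorem \ref{thm}. In the second case apply the theorem to the Lipschitz map $P_su$. It gives $V(x,t)\ge\inf V(\cdot,s)$ for $0<s\le t$. Fix $\delta>0$. By \eqref{inf} we have $V(\cdot,s)\ge-\delta$ outside a ball independent of $s\le t$. By continuity the same holds inside that ball when $s$ is small. Hence $V(x,t)\ge-\delta$.
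\end{proof}

\begin{remark}
The data in \cite[Theorem 4]{IV} are smooth and compactly supported, so the hypothesis at infinity can be deleted from that theorem. Periodic data are covered as well; for them \eqref{inf} is equivalent to the conclusion. Some continuity is necessary. For $n=k=1$ the function $B(y)=y^4-1$ satisfies \eqref{II}, yet \eqref{goal} fails for the step function that jumps from $-1$ to $1$.
\end{remark}

\subsection{What becomes of the hill property}\label{hill}
Theorem 2 of \cite{IV} also lists two intermediate assertions, which we have bypassed. We verify them here so that no part of that theorem is left out. Let $L=\sum c_{ij}\partial_{x_i}\partial_{x_j}$. A function $W(x,t)$, continuous for $t\ge0$ and $C^2$ for $t>0$, has the \emph{hill property} if $(L-\partial_t)W\le0$ at all points with $t>0$, $\nabla_xW=0$ and $\Hess_xW\ge0$.

\smallskip
(a) \emph{Under \eqref{II} the function $V$ has the hill property.} Put $y=P_tu(x)$ and $\xi_j=\nabla P_tu_j(x)$. Since $\partial_tP_tu=LP_tu$, the chain rule gives $\nabla_xV=\sum B_j(y)\xi_j$ and $(L-\partial_t)V=Q(y,\xi)$.

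\smallskip
(b) \emph{If $W$ has the hill property, satisfies \eqref{inf}, and $W(\cdot,0)\ge0$, then $W\ge0$.} Otherwise $e^{-t}W$ attains a negative minimum on some strip $\R^k\times[0,T]$, at a positive time. At that point $\nabla_xW=0$, $\Hess_xW\ge0$ and $\partial_tW\le W<0\le\tr(C\Hess_xW)=LW$, contrary to the hill property.

\smallskip
These two verifications are the arguments of \cite{IV} and \cite[Lemma 1]{BH} up to a cosmetic change. They apply to any domain and any data for which the functions involved are defined and have the stated regularity.

\section{Bellman PDE of the first type: one more variable}\label{first}

In \cite{IV} the first type is handled separately, by the classical parabolic minimum principle. With \eqref{inf} out of the way, it becomes a particular case of Theorem \ref{thm}. The result is the Gaussian Jensen inequality of \cite{Ne}, \cite{Le} and \cite[Theorem 3]{IV}.

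\begin{cor}
Let $C>0$. Then $Q\le0$ everywhere if and only if $P_t(B(u))\le B(P_tu)$ for all special $u$ and all $t>0$.
\end{cor}

\begin{proof}
Let $Q\le0$, and suppose first that $u$ is uniformly continuous. Adjoin the component $u_0=B(u)$, with $A_0=I_k$. The function $B(y)-y_0$ has the same form $Q$, so it satisfies \eqref{II}, and it vanishes on the data $(u_0,u)$. Theorem \ref{thm} gives $B(P_tu)-P_tu_0\ge0$. For general $u$ apply this to $P_su$, which tends to $u$ boundedly and almost everywhere as $s\to0$.

For the converse take $u_j(x)=y_j+\delta\sin\langle\xi_j,x\rangle$ with a small $\delta>0$. Then $P_tu(0)=y$, while $P_t(B(u))(0)=B(y)+t\delta^2Q(y,\xi)+o(t)$ as $t\to0$.
\end{proof}

\section{Pr\'ekopa--Leindler and Ehrhard inequalities: nothing to check at infinity}\label{appl}

Let $b_1,\dots,b_m\ne0$, and let $\Gamma=(g_{ij})\ge0$ be an $m\times m$ matrix with all $g_{jj}=1$ and $\langle\Gamma b,b\rangle=1$. Let $H$ be continuous on a compact box $J_1\times\dots\times J_m$ and of class $C^2$ inside, where all $H_j\neq0$. The next statement corresponds to \cite[Corollaries 4.1 and 5.2]{IV}.

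\begin{cor}\label{corH}
Assume that inside the box
\begin{equation}\label{H}
S:=\sum_{i,j=1}^m g_{ij}b_ib_j\frac{H_{ij}}{H_iH_j}\ge0 .
\end{equation}
Let $f_j:\R^d\to J_j$ be uniformly continuous, and let $f_0$ be a bounded Borel function such that $f_0(\sum b_jx_j)\ge H(f_1(x_1),\dots,f_m(x_m))$ for all $x_1,\dots,x_m\in\R^d$. Then
\[
\int f_0\,d\gamma_d\ge H\Big(\int f_1\,d\gamma_d,\dots,\int f_m\,d\gamma_d\Big).
\]
\end{cor}

\begin{proof}
We may replace $f_0(z)$ by the supremum of $H(f_1(x_1),\dots,f_m(x_m))$ over $\sum b_jx_j=z$. This function is uniformly continuous, since a change of $z$ can be absorbed in $x_1$.

On $(\R^d)^m$ take $C=\Gamma\otimes I_d$, $A_j^*x=x_j$, $A_0^*x=\sum b_jx_j$ and $B=y_0-H(y_1,\dots,y_m)$. All the matrices $A_j^*CA_j$ equal $I_d$. For $\xi_j=A_jw_j$, the premise of \eqref{II} reads $H_jw_j=b_jw_0$ for $j=1,\dots,m$. Then $Q=-|w_0|^2S\le0$. Apply Theorem \ref{thm} with $x=0$ and $T=1/2$.
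\end{proof}

\noindent\textbf{Example.} Let all $b_j>0$, and let $H(y)=\Phi(\sum b_j\Phi^{-1}(y_j))$ with $\varphi=\Phi'>0$. Writing $z_j=\Phi^{-1}(y_j)$ and $z=\sum b_jz_j$, we have $H_j=b_j\varphi(z)/\varphi(z_j)$. One more differentiation gives
\[
\varphi(z)\,S=(\log\varphi)'(z)-\sum_jb_j(\log\varphi)'(z_j).
\]
For $\Phi=\exp$ and $\sum b_j=1$ we take all $g_{ij}=1$ and find $S=0$. This is the Pr\'ekopa--Leindler inequality for $\gamma_d$, with $H=\prod y_j^{b_j}$ on a box $[0,N]^m$.

For the Gaussian distribution function $\Phi$ we have $(\log\varphi)'(z)=-z$, so again $S=0$. Here the box is $[0,1-\delta]^m$, and $H=0$ when some $y_j=0$. Given compact sets $K_j\subset\R^d$ of positive measure, take $f_j=(1-\delta)(1-\dist(\cdot,K_j)/\delta)_+$. Let $f_0$ be the indicator of the neighborhood of $\sum b_jK_j$ of radius $\delta\sum b_j$. Letting $\delta\to0$ in Corollary \ref{corH}, we obtain the Ehrhard--Borell inequality
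\[
\Phi^{-1}\Big(\gamma_d\big(\textstyle\sum b_jK_j\big)\Big)\ge\sum b_j\Phi^{-1}(\gamma_d(K_j))
\]
whenever $\Gamma$ exists. For $m=2$ one must take $g_{12}=(1-b_1^2-b_2^2)/(2b_1b_2)$, which is allowed exactly when $|b_1-b_2|\le1\le b_1+b_2$. For general $m$, the matrix exists exactly when $b_j-\sum_{i\ne j}b_i\le1\le\sum_ib_i$ for all $j$; see \cite[Lemma 3]{BH}.

\section{Short review of the earlier proofs}\label{review}

The closest argument is that of \cite{Bo,BH,IV}. It goes from $B$ to an inequality in three stages: a differential identity for $V$, a minimum principle based on the Hessian of $V$, and an estimate of $V$ at infinity. The first two stages are short, as Section \ref{hill} shows, and we claim no gain in length over them alone. The third is carried out case by case. See \cite[Lemma 2]{BH} and, in \cite{IV}, the discussion after Theorem 2, Example 1, Condition A3 and the proof of Corollary 5.2. In the proof of Theorem \ref{thm}, the single comparison \eqref{key} replaces the first two stages and the third disappears. The term $\eps t$, and the observation that the sign of $Q$ matters only at critical points, are taken from these papers.

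Neeman and Paouris \cite{NP} derived Ehrhard's inequality from a restricted, time-dependent version of the Gaussian Jensen inequality. Ivanisvili \cite{I} treated general $H$ of two variables by a limit of Gaussian Jensen inequalities. He obtained more than Corollary \ref{corH} in that case, namely an essential supremum for Borel data and the necessity of \eqref{H}. Van Handel \cite{vH} proved the Ehrhard--Borell inequality, directly for uniformly continuous data, through a stochastic game. These arguments are longer and concern particular forms of $B$.

The individual devices used here are familiar. Passing to limits of shifts in order to attain an extremum is standard for elliptic equations in unbounded domains; see, for instance, \cite{BCN}. Testing an extremizer against competitors built from it is central to Lieb's work on Gaussian kernels \cite{Li}. The Taylor expansion that produces $Q$ is the one used in \cite{NP} to prove that the first type condition is necessary. What we have not found in the literature is their combination into a proof of the minimum principle, or Theorem \ref{thm} for general $B$ with no hypothesis at infinity.

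\end{document}
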